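\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathsf d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\cP}{\mathcal P}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\renewcommand{\d}{{\mathrm d}}

\title{A Short Proof of the Quantitative Stability of Wasserstein Barycenters over Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

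\begin{document}
\maketitle

\begin{abstract}
Han and Zhu used heat-kernel regularization to prove a strong-convexity estimate for the transport cost on Alexandrov spaces with curvature bounded below, and deduced H\"older stability of Wasserstein barycenters. We give a short proof of both theorems whose only geometric inputs are triangle comparison and Bishop's volume bound. The idea is to shrink Laguerre cells towards their sites. The shrunken cells fill all but a small volume, and on them the duality gap grows quadratically. The proof needs only an upper density bound. It lowers the strong-convexity exponent from $12$, with a logarithmic loss, to the optimal value $4$, and gives barycenter stability with H\"older exponent $1/4$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Agueh and Carlier~\cite{AC11} proposed to average probability measures by minimizing a mean squared transport distance. Let $\Omega$ be a compact metric space and let $\bP\in\cP(\cP(\Omega))$. A \emph{barycenter} of $\bP$ is a minimizer over $\cP(\Omega)$ of
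\[
\Var_\bP(\mu):=\int_{\cP(\Omega)}W_2^2(\mu,\rho)\,\d\bP(\rho).
\]
One exists by compactness. We use the cost $c=\frac12\dist^2$, so that
\begin{equation}\label{KD}
W_2^2(\mu,\rho):=\min_{\pi\in\Pi(\rho,\mu)}\int c\,\d\pi
=\max_{\phi(x)+\psi(y)\le c(x,y)}\left\{\int\phi\,\d\rho+\int\psi\,\d\mu\right\},
\end{equation}
where $\Pi(\rho,\mu)$ is the set of couplings; see \cite[Theorem~5.10]{Vil09}. Write $\psi^c(x):=\inf_{y\in\Omega}\{c(x,y)-\psi(y)\}$. We call $\psi$ a \emph{Kantorovich potential for $(\rho,\mu)$} if $(\psi^c,\psi)$ attains the maximum in \eqref{KD}.

Uniqueness and absolute continuity of barycenters were studied by Kim and Pass~\cite{KP17} on manifolds and by Jiang~\cite{Jia17} on Alexandrov spaces. Carlier, Delalande and M\'erigot~\cite{CDM24} showed that in Euclidean domains the barycenter depends H\"older-continuously on $\bP$. Han and Zhu~\cite{HZ26a} extended this to Alexandrov spaces with curvature bounded below. Their proof rests on the theory of~\cite{HZ26b}, which involves heat-kernel and Li--Yau estimates, chains of Poincar\'e inequalities on John domains, and an estimate of the gradients of potentials by their values. It also uses a measurable family of potentials satisfying a balance condition.

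We prove the theorems of~\cite{HZ26a} without these tools. The key fact is that, for any continuous $\psi$ and all $x$ outside a set of volume $O(t)$, the function $c(x,\cdot)-\psi$ grows away from its minimizer at least like a multiple of $t\,\dist^2$. To see this, take the Laguerre cells of the slightly smaller cost $(1-t)c$, and move each point a fraction $t$ of the way to the site of its cell. The lower curvature bound is used twice: the points so obtained have the required growth, and only a fraction $O(t)$ of the volume is lost.

\paragraph{Contributions.}
The argument gives:
\begin{enumerate}[{\rm (i)}]
\item strong convexity of the transport cost with the optimal exponent $4$, under an upper density bound alone;
\item $\frac14$-H\"older stability of barycenters, by a midpoint argument that needs no balance condition;
\item $\frac14$-H\"older stability of optimal maps on Alexandrov spaces.
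\end{enumerate}

\subsection{Main stability results}

From now on, $(X,\dist)$ is a complete Alexandrov space of dimension $n\ge1$ and curvature at least $k$, with Hausdorff measure $\Hn$. The set $\Omega\subseteq X$ is compact. We put $D:=\diam(\Omega)>0$ and $D_W:=\diam(\cP(\Omega),W_2)=D/\sqrt2$. The distance $W_1$ on $\cP(\cP(\Omega))$ is taken with respect to the ground metric $W_2$.

\begin{assumption}\label{assump}
There are $\alpha\in(0,1]$, $M>0$ and a Borel set $S_\bP\subseteq\cP(\Omega)$ with $\bP(S_\bP)\ge\alpha$ such that $\rho\le M\Hn$ for every $\rho\in S_\bP$.
\end{assumption}

We begin with a single measure $\rho$.

\begin{theorem}\label{main}
Let $\rho\in\cP(\Omega)$ satisfy $\rho\le M\Hn$. There is $A=A(k,n,M,D)>0$ such that, for all $\mu_0,\mu_1\in\cP(\Omega)$ and every Kantorovich potential $\psi_0$ for $(\rho,\mu_0)$,
\begin{equation}\label{eq:main}
W_2^2(\mu_1,\rho)-W_2^2(\mu_0,\rho)-\int_\Omega\psi_0\,\d(\mu_1-\mu_0)\ \ge\ A\,W_2^4(\mu_0,\mu_1).
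\end{equation}
\end{theorem}

Averaging over $\rho$ leads to the result on barycenters.

\begin{theorem}\label{barycenter}
Let $\bP$ satisfy Assumption~\ref{assump}. Then $\bP$ has a unique barycenter $\mu_\bP$. For every $\bQ\in\cP(\cP(\Omega))$ and every barycenter $\mu_\bQ$ of $\bQ$,
\begin{equation}\label{eq:stability}
\frac{\alpha A}{32D_W}\,W_2^4(\mu_\bP,\mu_\bQ)\le W_1(\bP,\bQ),
\end{equation}
where $A$ is the constant of Theorem~\ref{main}.
\end{theorem}

\begin{remark}[Relation to the theorems of Han and Zhu]
Theorems~1.2 and~1.3 of~\cite{HZ26a} assume in addition that each $\rho$ concerned lives on a John domain of bounded perimeter, on which its density is bounded below. The first gives \eqref{eq:main} with right-hand side
\[
\frac{A_1w^{12}}{A_2+A_3|\log(w/D_W)|},\qquad w=W_2(\mu_0,\mu_1).
\]
Since $w\le D_W$, this follows from Theorem~\ref{main} with $A_1=AD_W^{-8}$ and $A_2=A_3=1$. The second gives $C\,W_2^{12+\sigma}(\mu_\bP,\mu_\bQ)\le W_1(\bP,\bQ)$ for each $\sigma>0$. This follows from Theorem~\ref{barycenter} with $C=\alpha A/(32D_W^{9+\sigma})$.
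\end{remark}

\subsection{Consequences and comparison with related work}

The statistical estimates in \cite[Section~3]{HZ26a} use the assumption on $\bP$ only through the stability inequality. They therefore hold under Assumption~\ref{assump}, with $4$ in place of $12+\sigma$.

The strategy of bounding the transport error directly by the duality gap, without first estimating potentials, is taken from M\'erigot~\cite{Mer26}. He obtained the exponent $1/4$ for Brenier maps from bounded densities; see also \cite{CPP26,For26,Rua26}. Han and Zhu~\cite{HZ26c} carried this method to smooth Riemannian and fat sub-Riemannian manifolds. In Euclidean space and on a fixed smooth manifold, \eqref{eq:main} follows from these works, and we claim no novelty for the exponents there. Their proofs use estimates on the oscillation of the subdifferential of a convex function, originating in~\cite{CDM25}. On a manifold these are applied in charts and combined with the exponential map. Proposition~\ref{growth} replaces all of this by a volume count, which works on singular spaces and gives constants depending only on $k,n,M,D$. To our knowledge, the exponent $4$ is new on Alexandrov spaces.

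The ingredients of the count have precedents. Gigli~\cite{Gig12} and Cavalletti and Huesmann~\cite{CH15} proved existence of optimal maps by contracting sets along transport geodesics and comparing volumes, and \cite{CH15} does so towards finitely many targets. Our argument is a quantitative version of theirs. That extendable geodesics yield quadratic growth under a lower curvature bound is the principle behind the variance inequalities of~\cite{ACLP20,LPRS23}. The growth condition \eqref{eq:growth} is a pointwise form of the strong $c$-concavity of~\cite{GMT22}. Finally, convexity of $\Var_\bP$ along mixtures is the standard route to uniqueness of barycenters, as in~\cite{KP17}.

\paragraph{Open problems.}
The exponent in Theorem~\ref{main} is optimal, but we do not know whether the one in Theorem~\ref{barycenter} is. The extension to $\mathrm{RCD}(K,N)$ spaces asked for in~\cite{HZ26a} is not settled here, because Lemma~\ref{gain} uses the sectional curvature bound.

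\paragraph{Organization.}
Section~\ref{sec:proof} contains the complete proofs of Theorems~\ref{main} and~\ref{barycenter}. Section~\ref{sec:applications} treats optimal maps and the sharpness of the exponent.

\section{Proofs of the Stability Theorems}\label{sec:proof}

\subsection{Two comparison estimates}

After rescaling the metric, we may assume that the curvature is at least $-1$. We use two classical facts about the geodesic space $X$; see~\cite{BGP92} or \cite[Chapter~10]{BBI01}.
\begin{itemize}
\item \emph{Triangle comparison.} Two points on the sides of a geodesic triangle in $X$ are at least as far apart as the corresponding points of the triangle with the same side lengths in the hyperbolic plane.
\item \emph{Bishop's inequality.} A ball of radius $r$ in $X$ has $\Hn$-measure at most $V_n(r)$, the volume of a ball of radius $r$ in hyperbolic $n$-space.
\end{itemize}
Set
\[
R:=3D,\qquad a:=\Bigl(\frac{R}{\sinh R}\Bigr)^2\le1,\qquad \Lambda:=n(1+R)V_n(R).
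\]
Let $t\in(0,\frac12]$ and $\lambda:=1-t$. Given $y,z\in X$, we denote by $z_t$ any point on a shortest path from $z$ to $y$ with $\dist(z,z_t)=t\,\dist(z,y)$.

The first lemma is the usual measure contraction estimate, and we recall its proof. Here $\Hn$ is an outer measure, so the points $z_t$ need not be chosen measurably.

\begin{lemma}\label{volume}
Put $\vartheta:=\sinh(\lambda R)/\sinh R$. For $y\in X$ and $L\subseteq B(y,R)$,
\[
\Hn\bigl(\{z_t:z\in L\}\bigr)\ge\vartheta^n\Hn(L).
\]
Moreover, $1-\vartheta^n\le n(1+R)t$.
\end{lemma}

\begin{proof}
Let $z,z'\in L$ be at distances $r,r'$ from $y$, and let $\theta$ be the comparison angle at $y$. The hyperbolic law of cosines and triangle comparison give
\begin{align*}
\sinh^2\tfrac{\dist(z,z')}2&=\sinh^2\tfrac{r-r'}2+\sinh r\,\sinh r'\,\sin^2\tfrac\theta2,\\
\sinh^2\tfrac{\dist(z_t,z'_t)}2&\ge\sinh^2\tfrac{\lambda(r-r')}2+\sinh(\lambda r)\sinh(\lambda r')\sin^2\tfrac\theta2.
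\end{align*}
The ratio $\sinh(\lambda u)/\sinh u$ decreases in $u>0$, so it is at least $\vartheta$ on $(0,R]$. Hence, using also the convexity of $\sinh$ on $[0,\infty)$,
\[
\sinh\tfrac{\dist(z_t,z'_t)}2\ge\vartheta\sinh\tfrac{\dist(z,z')}2\ge\sinh\tfrac{\vartheta\,\dist(z,z')}2 .
\]
Thus $z\mapsto z_t$ has a $\vartheta^{-1}$-Lipschitz inverse, which proves the first claim. By convexity again, $1-\vartheta\le tR\coth R\le(1+R)t$, and $1-\vartheta^n\le n(1-\vartheta)$.
\end{proof}

The second lemma says that moving towards $y$ gives $y$ a quadratic advantage over every competitor $p$. When $k\ge0$ it holds with $a=1$, and is then just the usual concavity inequality for $\dist^2(\cdot,p)$.

\begin{lemma}\label{gain}
If $\dist(z,y)+\dist(y,p)\le R$, then
\[
c(z_t,p)-c(z_t,y)\ \ge\ \lambda\bigl[c(z,p)-c(z,y)\bigr]+at\,c(y,p).
\]
\end{lemma}

\begin{proof}
Put $\ell:=\dist(z,y)$ and $r:=\dist(z_t,p)$. The case $\ell=0$ is trivial, so let $\ell>0$. Along a unit-speed geodesic of the hyperbolic plane, the $\cosh$ of the distance to a fixed point solves $u''=u$. Triangle comparison therefore reads
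\[
\sinh\ell\,\cosh r\ge\sinh(\lambda\ell)\cosh\dist(z,p)+\sinh(t\ell)\cosh\dist(y,p).
\]
By the addition formulas, the left-hand side equals $\sinh(\lambda\ell)\cosh(r+t\ell)+\sinh(t\ell)\cosh(r-\lambda\ell)$. Hence
\begin{equation}\label{eq:slack}
\sinh(\lambda\ell)\bigl[\cosh(r+t\ell)-\cosh\dist(z,p)\bigr]
\ge\sinh(t\ell)\bigl[\cosh\dist(y,p)-\cosh(r-\lambda\ell)\bigr].
\end{equation}
The triangle inequality gives $\dist(z,p)\le r+t\ell\le R$ and $|r-\lambda\ell|\le\dist(y,p)\le R$. For $0\le w\le u\le R$ we have $u\le\sinh u\le a^{-1/2}u$ and, by integration,
\[
\tfrac12(u^2-w^2)\le\cosh u-\cosh w\le\tfrac12a^{-1/2}(u^2-w^2).
\]
Using the upper bounds on the left of \eqref{eq:slack} and the lower bounds on the right, we get
\[
\lambda\bigl[(r+t\ell)^2-\dist^2(z,p)\bigr]\ge at\bigl[\dist^2(y,p)-(r-\lambda\ell)^2\bigr].
\]
Since $a\le1$, it follows that
\begin{align*}
r^2-(\lambda\ell)^2-\lambda\bigl[\dist^2(z,p)-\ell^2\bigr]
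&=\lambda\bigl[(r+t\ell)^2-\dist^2(z,p)\bigr]+t(r-\lambda\ell)^2\\
&\ge at\,\dist^2(y,p).
\end{align*}
Dividing by $2$ proves the lemma.
\end{proof}

\subsection{Quadratic growth outside a small set}

\begin{proposition}\label{growth}
Let $\psi\in C(\Omega)$ and $t\in(0,\frac12]$. Let $G$ be the set of $x\in\Omega$ for which some $y\in\Omega$ satisfies
\begin{equation}\label{eq:growth}
c(x,p)-\psi(p)\ \ge\ c(x,y)-\psi(y)+at\,c(y,p)
\end{equation}
for all $p\in\Omega$. Then $G$ is closed and $\Hn(\Omega\setminus G)\le\Lambda t$.
\end{proposition}

\begin{proof}
For compact $Y\subseteq\Omega$, let $G(Y)$ be the set of $x\in\Omega$ for which some $y\in Y$ satisfies \eqref{eq:growth} for all $p\in Y$. This set is closed by compactness, and $G=G(\Omega)$.

\medskip
\noindent\textbf{Step 1: Finite $Y$.}
Adding a constant to $\psi$, assume that $\max_Y\psi=\psi(y_*)=0$ with $y_*\in Y$. Define
\[
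f(z):=\min_{y\in Y}\{\lambda c(z,y)-\psi(y)\},\qquad U:=\{z\in X:f(z)\le D^2/2\}.
\]
Testing with $y_*$ shows that $\Omega\subseteq U$. The set $U$ is covered by the Laguerre cells
\[
L_y:=\{z\in U:\lambda c(z,y)-\psi(y)=f(z)\},\qquad y\in Y.
\]
If $z\in L_y$, then $\lambda c(z,y)\le D^2/2$, so $\dist(z,y)\le\sqrt2D$. In particular $U\subseteq B(y_*,R)$, and $\Hn(U)\le V_n(R)$.

Let $G_y$ be the closed set of $x\in U$ satisfying \eqref{eq:growth} for all $p\in Y$. These sets are pairwise disjoint, because for $x\in G_y$ the point $y$ is the only minimizer of $c(x,\cdot)-\psi$ on $Y$.

Moving $z\in L_y$ towards $y$ produces a point $z_t\in G_y$. Indeed, $z_t\in U$ because $f(z_t)\le\lambda c(z_t,y)-\psi(y)\le f(z)$. For $p\in Y$, the definition of $L_y$ gives
\[
\lambda\bigl[c(z,p)-c(z,y)\bigr]\ge\psi(p)-\psi(y),
\]
and Lemma~\ref{gain} turns this into \eqref{eq:growth} at $x=z_t$.

Lemma~\ref{volume} now yields
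\[
\Hn\Bigl(\bigcup_{y\in Y}G_y\Bigr)=\sum_{y\in Y}\Hn(G_y)\ge\vartheta^n\sum_{y\in Y}\Hn(L_y)\ge\vartheta^n\Hn(U).
\]
Since $\Omega\setminus G(Y)\subseteq U\setminus\bigcup_yG_y$, we obtain
\[
\Hn(\Omega\setminus G(Y))\le(1-\vartheta^n)\Hn(U)\le\Lambda t.
\]

\medskip
\noindent\textbf{Step 2: Passage to the limit.}
Take finite sets $Y_1\subseteq Y_2\subseteq\cdots$ with dense union in $\Omega$. Suppose that $x\in G(Y_j)$ for infinitely many $j$, with corresponding points $y_j$. Any cluster point $y$ of the $y_j$ satisfies \eqref{eq:growth} for all $p\in\bigcup_jY_j$, and hence for all $p\in\Omega$. So $x\in G$. Thus $\Omega\setminus G\subseteq\liminf_j(\Omega\setminus G(Y_j))$, and Fatou's lemma completes the proof.
\end{proof}

\subsection{Strong convexity and stability}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\phi:=\psi_0^c$ and $\psi:=\phi^c$. Both are $D$-Lipschitz, $\psi\ge\psi_0$, and
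\[
g(x,y):=c(x,y)-\phi(x)-\psi(y)\ge0\qquad\text{on }\Omega\times\Omega.
\]
By optimality, $\int\psi\,\d\mu_0=\int\psi_0\,\d\mu_0$. So replacing $\psi_0$ by $\psi$ does not increase the left-hand side of \eqref{eq:main}. Let $\Delta$ be its value after this replacement.

Glue optimal plans for $(\rho,\mu_0)$ and $(\rho,\mu_1)$ along $\rho$ (see \cite[Chapter~1]{Vil09}). This gives a probability measure $\pi$ on triples $(x,y_0,y_1)\in\Omega^3$, and by \eqref{KD},
\[
\int g(x,y_0)\,\d\pi=0,\qquad\int g(x,y_1)\,\d\pi=\Delta.
\]
In particular $g(x,y_0)=0$ $\pi$-a.e. Put $E:=\int c(y_0,y_1)\,\d\pi$, so that $W_2^2(\mu_0,\mu_1)\le E\le D^2/2$.

Fix $t\in(0,\frac12]$ and let $G$ be given by Proposition~\ref{growth}. If $x\in G$ and $g(x,y_0)=0$, then $y_0$ minimizes $c(x,\cdot)-\psi$, so it is the point $y$ in \eqref{eq:growth}. Taking $p=y_1$ there gives $at\,c(y_0,y_1)\le g(x,y_1)$. For $x\notin G$ we use $c\le D^2/2$ and $\rho(\Omega\setminus G)\le M\Lambda t$. Therefore
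\[
E\le\frac{\Delta}{at}+\frac{M\Lambda D^2}{2}\,t.
\]
Note that $M\Lambda\ge M\Hn(\Omega)\ge1$. If $E>0$, we may thus choose $t=E/(M\Lambda D^2)\le\frac12$, and we find
\begin{equation}\label{eq:coercive}
\Delta\ge AE^2,\qquad A:=\frac{a}{2M\Lambda D^2}.
\end{equation}
If $E=0$, this is just $\Delta\ge0$. Since $E\ge W_2^2(\mu_0,\mu_1)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{barycenter}]
Let $\mu_\bP$ be a barycenter of $\bP$, let $\nu\in\cP(\Omega)$, and put $\bar\mu:=\frac12(\mu_\bP+\nu)$. For $\rho\in S_\bP$, choose a continuous Kantorovich potential for $(\rho,\bar\mu)$. Apply Theorem~\ref{main} with $\mu_0=\bar\mu$, once with $\mu_1=\mu_\bP$ and once with $\mu_1=\nu$, and add. The terms containing the potential cancel, and
\begin{align*}
W_2^2(\mu_\bP,\rho)+W_2^2(\nu,\rho)-2W_2^2(\bar\mu,\rho)
&\ge A\bigl[W_2^4(\bar\mu,\mu_\bP)+W_2^4(\bar\mu,\nu)\bigr]\\
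&\ge\frac A8\,W_2^4(\mu_\bP,\nu).
\end{align*}
The last step uses the triangle inequality and $u^4+w^4\ge(u+w)^4/8$. For every other $\rho$ the left-hand side is nonnegative, since $W_2^2(\cdot,\rho)$ is convex by \eqref{KD}. Integrating in $\rho$ and using $\Var_\bP(\bar\mu)\ge\Var_\bP(\mu_\bP)$, we get
\begin{equation}\label{eq:variance}
\Var_\bP(\nu)-\Var_\bP(\mu_\bP)\ge\frac{\alpha A}{8}\,W_2^4(\mu_\bP,\nu).
\end{equation}
This proves uniqueness.

Now take $\nu=\mu_\bQ$. The function $h(\rho):=W_2^2(\mu_\bQ,\rho)-W_2^2(\mu_\bP,\rho)$ is $4D_W$-Lipschitz for $W_2$, and $\int h\,\d\bQ\le0$ because $\mu_\bQ$ minimizes $\Var_\bQ$. Hence \eqref{eq:variance} gives
\[
\frac{\alpha A}{8}\,W_2^4(\mu_\bP,\mu_\bQ)\le\int h\,\d\bP\le\int h\,\d(\bP-\bQ)\le4D_W\,W_1(\bP,\bQ).\qedhere
\]
\end{proof}

\section{Further Consequences and Sharpness}\label{sec:applications}

\subsection{Stability of optimal maps}

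By Bertrand's theorem~\cite{Ber08}, if $\rho\in\cP(\Omega)$ is absolutely continuous with respect to $\Hn$, then the optimal plan from $\rho$ to any $\mu\in\cP(\Omega)$ is unique and is induced by a map $T_\mu$. Let $W_1^\dist$ be the usual $1$-Wasserstein distance on $\cP(\Omega)$. The following estimate was proved in~\cite{HZ26b} with exponent $1/6$ in place of $1/2$, under stronger assumptions on $\rho$.

\begin{corollary}
If $\rho\in\cP(\Omega)$ satisfies $\rho\le M\Hn$, there is $C=C(k,n,M,D)$ such that
\[
\int_\Omega\dist^2(T_{\mu_0},T_{\mu_1})\,\d\rho\le C\,W_1^\dist(\mu_0,\mu_1)^{1/2}
\qquad\text{for all }\mu_0,\mu_1\in\cP(\Omega).
\]
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{main} we now have $E=\int c(T_{\mu_0},T_{\mu_1})\,\d\rho$. Let $\psi_i$ be a $D$-Lipschitz Kantorovich potential for $(\rho,\mu_i)$. Adding \eqref{eq:coercive} to the same inequality with $\mu_0$ and $\mu_1$ exchanged gives
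\[
2AE^2\le\int_\Omega(\psi_1-\psi_0)\,\d(\mu_1-\mu_0)\le2D\,W_1^\dist(\mu_0,\mu_1).\qedhere
\]
\end{proof}

\subsection{Optimality of the exponent}

The exponent $4$ in Theorem~\ref{main} cannot be lowered, even under the assumptions of~\cite{HZ26a}. Let $\rho$ be Lebesgue measure on $\Omega=[0,1]\subset\mathbb R$, and let
\[
\mu_\varepsilon:=(\tfrac12+\varepsilon)\delta_0+(\tfrac12-\varepsilon)\delta_1,\qquad 0\le\varepsilon\le\tfrac12.
\]
Then $W_2^2(\mu_\varepsilon,\rho)=\frac1{24}+\frac{\varepsilon^2}2$ and $W_2^2(\mu_0,\mu_\varepsilon)=\frac\varepsilon2$. The function $\psi_0(y)=-\frac12y(1-y)$ vanishes at $0$ and $1$, and $\psi_0^c(x)=\frac12\min\{x^2,(1-x)^2\}$ has integral $\frac1{24}$. So $\psi_0$ is a Kantorovich potential for $(\rho,\mu_0)$. For the pair $(\mu_0,\mu_\varepsilon)$, the left-hand side of \eqref{eq:main} equals $\varepsilon^2/2=2W_2^4(\mu_0,\mu_\varepsilon)$.

\end{document}
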